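\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Cp}{\operatorname{Cap}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Pseudo-groups on the circle and Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every unital Kirchberg algebra satisfying the UCT is the twisted groupoid $C^*$-algebra of a minimal pseudo-group on the circle. Equivalently, it has a Cartan subalgebra whose spectrum is the circle. When $K_1$ is finitely generated, an orientation preserving pseudo-group without twist can be used if and only if $K_1$ is infinite. By combining the one-dimensional constructions with Morse theory we then replace the circle by an arbitrary closed connected smooth manifold of positive dimension, and by an arbitrary open one when the algebra is stable.
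\end{abstract}

\maketitle

\section{Introduction}

Many dynamical systems give rise to a $C^*$-algebra by way of an \'etale groupoid. When the result is a Kirchberg algebra which satisfies the universal coefficient theorem (UCT), the theorem of Kirchberg and Phillips, \cite{Ph}, reduces its identification to a calculation of K-theory. Schmidt and Thomsen, \cite{ST}, followed this route for surjective piecewise monotone circle maps with critical points. Their groupoid comes from a pseudo-group of orientation preserving homeomorphisms between open subsets of the circle $\T$, and they proved that its $C^*$-algebra is a UCT Kirchberg algebra whenever it is simple. Their construction leaves the circle intact. In the earlier work of Deaconu and Shultz, \cite{DS}, the underlying interval is cut into a Cantor set, whereas the simple algebras in \cite{ST} contain $C(\T)$ as a Cartan subalgebra.

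Here we take up the inverse problem. Which Kirchberg algebras come from dynamics on the circle, or on some other given manifold $M$? By Renault's theorem, \cite{Re}, the most general form of the question is which of them have a Cartan subalgebra with spectrum $M$.

Much is known when the space is not required to be a manifold. The models of Spielberg, \cite{Sp}, and Katsura, \cite{Kat}, give Cartan subalgebras in all UCT Kirchberg algebras, and in the unital case the spectrum can be the Cantor set, cf. \cite{LR}. Li constructed Cartan subalgebras in the stably finite classifiable algebras, \cite{Li1}. In \cite{Li2} he raised the question of which spectra occur, and obtained connected spectra, and under K-theoretic conditions Menger manifolds, in the stably finite case. Recently Evington and Sibbel, \cite{ES}, and Oyetunbi and Yang, \cite{OY}, found $C^*$-diagonals with finite-dimensional spectrum in all UCT Kirchberg algebras. Their spectra are built from path spaces of topological graphs which depend on the algebra.

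On a prescribed manifold there are index-theoretic obstructions. For a group of orientation preserving diffeomorphisms of $\T$, the transverse fundamental class of Connes, \cite{Co}, shows that $K_1$ of the crossed product is infinite. For a smooth action on a closed manifold $M$, the de Rham operator gives a homomorphism from $K_0$ of the full crossed product to $\Z$ which takes the unit to the Euler characteristic of $M$, cf. \cite{EM}. Thus the Cuntz algebra $\mathcal O_2$ is not obtained in this way from the circle or from the $2$-sphere. We show that a twist removes both obstructions and that there are no others. Let $A$ be a UCT Kirchberg algebra. Our results are the following.
\begin{enumerate}
\item[1)] If $A$ is unital, it has a Cartan subalgebra with spectrum $\T$. (Theorem \ref{circle}.)
\item[2)] If $A$ is unital and $\Z$ is a direct summand of $K_1(A)$, then $A$ comes from an orientation preserving pseudo-group on $\T$ without twist, as the algebras in \cite{ST} do. If $K_1(A)$ is a torsion group it does not. (Theorem \ref{oriented}.)
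\item[3)] Let $M$ be a connected smooth manifold without boundary and of positive dimension, which is compact if $A$ is unital and non-compact otherwise. Then $A$ has a Cartan subalgebra with spectrum $M$. (Theorem \ref{main}.)
\end{enumerate}
The compactness condition in 3) is clearly necessary, and so is the UCT, by \cite{BL}. Pure infiniteness matters too, since 1) fails for the Jiang--Su algebra; see the end of Section \ref{seccircle}.

For most of the proof we work with groupoids which are far from minimal, in that their wandering points are dense. Such groupoids can be glued like cell complexes without losing amenability. In Section \ref{sectwist} we use the fundamental group of a homology $3$-sphere to produce twisted groupoids on the line and the plane whose K-theory vanishes. This is what removes the two obstructions. In Section \ref{secK} we attach cells to obtain arbitrary K-groups in dimension one, and in Section \ref{secmin} we show how to make a groupoid minimal and purely infinite without changing its K-theory.

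The main external tools are the theorem of Higson and Kasparov, \cite{HK}, Rosenberg's calculation of twisted K-theory, \cite{Ro}, and the theorem of Oxtoby and Ulam on homeomorphic measures, \cite{OU}. We also borrow Denjoy's blow-up of an orbit, the binate towers of Berrick, \cite{Be}, and Wilson's idea of intercepting all orbits of a flow by finitely many transversals, \cite{W}.

Our pseudo-groups consist of homeomorphisms and the groupoids have isotropy. We do not decide when one can use diffeomorphisms or principal groupoids. Note also that 2) is a complete answer only when $K_1(A)$ is a torsion group or maps onto $\Z$, for instance when it is finitely generated.

\section{Gluing of twisted groupoids}\label{secglue}

By a \emph{groupoid} we mean a second countable locally compact Hausdorff \'etale groupoid $G$ together with a twist, \cite{Re}. The twist may be trivial and is left out of the notation. Subgroupoids, reductions, products and isomorphisms are understood to include it. We write $C^*(G)$ for the reduced twisted $C^*$-algebra and $K_*(G)$ for its K-theory. A space is regarded as a groupoid consisting of units. Manifolds have no boundary, and they are topological unless they are called smooth.

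A set of units is \emph{full} when it meets every orbit. Two groupoids are \emph{equivalent} when they are reductions of a third to full open sets, and their algebras are then Morita equivalent. An open subgroupoid $H\subseteq G$ gives an inclusion $C^*(H)\subseteq C^*(G)$. When $G$ is amenable, $C^*(G)$ is nuclear and satisfies the UCT, \cite{BL}, and an open invariant set $W$ with complement $F$ gives an extension
\begin{equation}\label{ext}
0\to C^*(G|_W)\to C^*(G)\to C^*(G|_F)\to 0 .
\end{equation}
Amenability passes to equivalent groupoids, open subgroupoids, products, increasing unions of open subgroupoids and semi-direct products by $\Z$. Furthermore, $G$ is amenable when $G|_W$ and $G|_F$ are. These facts follow from \cite{ADR}, where amenability is characterized by nuclearity of the untwisted algebra.

An open set $D\subseteq G^{(0)}$ is \emph{wandering} when $G|_D=D$, and its points are then called wandering. We say that $G$ is \emph{admissible of dimension $n$} when it is amenable, $G^{(0)}$ is an $n$-manifold and the wandering points are dense. Such a groupoid is topologically principal, so it is the groupoid of germs of a pseudo-group. We call $G$ \emph{connected} when its orbit space is connected. The unit space may have infinitely many components.

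A \emph{morphism} $\varphi:G\to H$ is a groupoid $L$ with unit space $G^{(0)}\sqcup H^{(0)}$ such that $H^{(0)}$ is full, $L|_{H^{(0)}}=H$, and $G$ is an open subgroupoid of $L|_{G^{(0)}}$. It induces a homomorphism
$$
\varphi_*:K_*(G)\to K_*(L)\simeq K_*(H).
$$
We call $\varphi$ a \emph{K-equivalence} when $\varphi_*$ is bijective. The arrows of $L$ from $H^{(0)}$ to $G^{(0)}$ form a bibundle from which $L$ can be recovered, so these are the faithful \'etale morphisms of Hilsum and Skandalis, \cite{HS}, with the twists included. In particular they can be composed, $\varphi_*$ is functorial, and equivalences are invertible morphisms. Morphisms defined on the members of a cover by open invariant sets without triple intersections can be patched together when they are isomorphic on the overlaps. When $G$ is admissible, a continuous twist-preserving functor $G\to H$ which is a local homeomorphism on the units defines a morphism. In this case $L$ is the pull-back of $H$, and $G$ embeds in it because an arrow of $G$ is determined by its germ.

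An \emph{open part} of $G$ is a groupoid $U$ with an equivalence to $G|_W$ for some open invariant set $W$.

\begin{lemma}\label{glue}
Let $G$ and $H$ be admissible of dimension $n$, let $U\sim G|_W$ be an open part of $G$, and let $\varphi:U\to H$ be a morphism. There is an admissible groupoid $P=G\cup_\varphi H$ with unit space $G^{(0)}\sqcup H^{(0)}$ such that
\begin{enumerate}
\item[a)] $G$ is an open subgroupoid of $P$ and $P|_{H^{(0)}}=H$,
\item[b)] the saturation of $H^{(0)}$ is $W\sqcup H^{(0)}$, and $P$ agrees with $G$ on its complement, and
\item[c)] there is an exact sequence
\begin{equation}\label{MV}
\cdots\to K_i(U)\to K_i(G)\oplus K_i(H)\to K_i(P)\to K_{i-1}(U)\to\cdots
\end{equation}
whose first map is given by the inclusion and $-\varphi_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be the groupoid on $W\sqcup H^{(0)}$ which defines $\varphi$, and let $P$ be the union of $G$ and $L$ along their common open subgroupoid $G|_W$. The twists are joined in the same way. Since $W$ is invariant, two arrows which share an end point both lie in $G$ or both lie in $L$. Hence the product is defined and continuous. For the same reason two arrows with the same source can be separated, and other pairs are separated by the source map. Thus $P$ is a Hausdorff \'etale groupoid satisfying a) and b).

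By b) it is amenable. Its wandering points are dense in $W\sqcup H^{(0)}$ because $L$ is equivalent to $H$, and in the interior of the complement because $G$ is admissible. Finally, the inclusion $G\subseteq P$ maps the extension \eqref{ext} for $G$ to the one for $P$, and it is the identity on the quotient. The sequence \eqref{MV} is the resulting Mayer--Vietoris sequence.
\end{proof}

We refer to this as \emph{gluing $G$ to $H$ along $\varphi$}. An open part of $G$ which is disjoint from $W$ remains an open part of $P$.

All group actions on lines and circles will preserve orientation. Given actions of $\Z^k$ on two lines $J_-$ and $J_+$, we join the upper end of $J_-$ to the lower end of $J_+$ by a fixed point $p$. This gives an action on the line $J=J_-\cup\{p\}\cup J_+$, and we call $J\rtimes\Z^k$ a \emph{cylinder}. By the Pimsner--Voiculescu sequence, an equivariant open embedding of one line in another gives a K-equivalence of the transformation groupoids by $\Z^k$. This applies in particular to the two halves of a cylinder.

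\section{A twist which annihilates the K-theory}\label{sectwist}

\subsection{Actions on the line and the plane}

We call an action admissible when its transformation groupoid is. Every countably infinite amenable left-ordered group has an admissible action on a line. To see this, give each group element an interval, with summable lengths, and lay the intervals out according to the order. The affine maps which permute them by left translation extend to homeomorphisms.

We also use Denjoy's construction. Let a countable group act on a line or a circle, let $x$ be a point with dense orbit, and let the stabilizer of $x$ act on $]0,1[$. Replace each point of the orbit by an interval, and give the union of these intervals the induced action. The result is an action on a line or a circle in which the inserted intervals are dense. Collapsing them is a monotone equivariant map onto the original space.

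Let $\Lambda\subseteq PSL_2(\R)$ be the $(2,3,7)$ triangle group, acting by M\"obius transformations on the closed unit disc $\D$. Let $\Gamma$ be its inverse image in the universal covering group $\widetilde Q\simeq\R^3$ of $PSL_2(\R)$. Then $Q=\Gamma\backslash\widetilde Q$ is an aspherical integral homology $3$-sphere, \cite{Mi}. The kernel of the quotient map $\Gamma\ni\gamma\mapsto\bar\gamma\in\Lambda$ is generated by a central element $\zeta$ of infinite order. The action of $\Lambda$ on $\partial\D$ is minimal and amenable, and it has no invariant probability measure. We fix a point $\theta_0\in\partial\D$ with trivial stabilizer in $\Lambda$. On $\R^2$ we use polar coordinates $(\theta,r)$ with $\theta\in\R/\Z$, and we set $B=\{r\le2\}$.

\begin{lemma}\label{plane}
There is an admissible action of $\Gamma$ on $\R^2$ with the following properties.
\begin{enumerate}
\item[a)] $\D$ and $B$ are invariant, and $\D$ carries no invariant probability measure.
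\item[b)] $\gamma(\theta,r)=(\gamma\theta,r)$ for $r\ge2$, for an admissible action on the circle $\partial B$.
\item[c)] There is an equivariant retraction $\rho:\R^2\to\D$ which is constant on the rays $\{\theta\}\times[2,\infty[$.
\item[d)] A free subgroup $F\subseteq\Gamma$ acts freely and properly on the inverse image $\Omega$ under $\rho$ of an open subset of $\D$, and $(\Omega\cap B)/F$ is a compact pair of pants.
\end{enumerate}
\end{lemma}
\begin{proof}
High powers of two hyperbolic elements with disjoint axes generate a free group $F\subseteq\Lambda$ such that the quotient by $F$ of the complement in $\D$ of its limit set is a pair of pants. Choose a section $\lambda\mapsto\tilde\lambda$ of $\Gamma\to\Lambda$ such that $\widetilde{f\lambda}=\tilde f\tilde\lambda$ for $f\in F$, and use it to regard $F$ as a subgroup of $\Gamma$.

Let $\Pi$ be a compact convex fundamental polygon for $\Lambda$. Let $\psi$ be a homeomorphism of $\Pi$ which fixes the boundary pointwise and generates a free and proper action on the interior. The map $(s,v)\mapsto(s^{1+v(1-v)},v)$ of the unit square is a model. For $x\in\Pi$ and $\lambda\in\Lambda$ set
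$$
\gamma\cdot\lambda x=\bar\gamma\lambda\psi^k(x),\qquad\text{where }\ \gamma\tilde\lambda=\widetilde{\bar\gamma\lambda}\,\zeta^k ,
$$
and let $\gamma$ act as $\bar\gamma$ on $\partial\D$. This is an action on $\D$, and it is continuous because the Euclidean diameters of the tiles $\lambda\Pi$ tend to zero. The subgroup $F$ still acts by M\"obius transformations. A finite invariant measure vanishes on $\partial\D$. It also vanishes on the tiles, because they all have the same measure and their overlap is bounded.

Apply Denjoy's construction to the action of $\Gamma$ on $\partial\D$ at $\theta_0$, letting $\zeta$ act without fixed points on $]0,1[$. Identify the new circle with $\R/\Z$, and let $\kappa:\R\to\R$ lift the collapsing map. Set $\kappa_r=(2-r)\kappa+(r-1)\operatorname{id}$ for $1\le r\le2$ and $\kappa_r=\operatorname{id}$ for $r\ge2$. Then $(\theta,r)\mapsto(\kappa_r(\theta),r)$ is a proper map from $\R/\Z\times[1,\infty[$ onto $\{r\ge1\}$ which is injective for $r>1$. The action on the first factor descends through this map and extends the action on $\D$. Setting $\rho(\kappa_r(\theta),r)=(\kappa(\theta),1)$ we obtain a), b) and c).

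The wandering points are dense, since they are dense in the open tiles and in $\{r>1\}$. The action on the union of the open tiles is proper. On the union of their boundaries, and on $\partial\D$, it factors through an amenable action of $\Lambda$ with amenable kernel. The rest of the plane maps equivariantly to $\partial\D$. Hence the action is amenable.

Let $\Omega$ be the inverse image under $\rho$ of the complement of the limit set of $F$. Then $F$ acts freely and properly on $\Omega$. The quotient $(\Omega\cap B)/F$ is a compact orientable surface with three boundary circles, and it deformation retracts onto the pair of pants $(\Omega\cap\D)/F$. It is therefore a pair of pants.
\end{proof}

\subsection{The twist}

Let $h$ be a generator of $H^3(\Gamma,\Z)=H^3(Q,\Z)$.

\begin{lemma}\label{cocycle}
There is a normalized $2$-cocycle $\omega$ on $\Gamma$ with values in $C(\D,\T)$ whose class is mapped to $h$ by the connecting homomorphism of $0\to\Z\to C(\D,\R)\to C(\D,\T)\to0$.
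\end{lemma}
\begin{proof}
It suffices to show that $H^3(\Gamma,C(\D,\R))=0$. By Poincar\'e duality this group is the cokernel of
$$
C(\D,\R)^k\to C(\D,\R),\qquad (f_i)\mapsto\sum_i(f_i-f_i\circ\gamma_i),
$$
where $\gamma_1,\dots,\gamma_k$ generate $\Gamma$. If this operator is not surjective, its adjoint is not bounded below. There are then signed measures $\mu_j$ of norm one such that $\|\mu_j-\gamma_i\mu_j\|\to0$ for all $i$. The same holds for $|\mu_j|$, and a weak$^*$ limit point of these measures contradicts a) of Lemma \ref{plane}.
\end{proof}

When $Z$ is a $\Gamma$-space with an equivariant map to $\D$, we write $Z\rtimes_\omega\Gamma$ for the transformation groupoid twisted by the pull-back of $\omega$. It is amenable.

\begin{lemma}\label{vanish}
$K_*(Z\rtimes_\omega\Gamma)=0$ when $Z$ is a line, a circle or the disc $B$.
\end{lemma}
\begin{proof}
The group $\Gamma$ has the Haagerup property, being discrete in $\widetilde Q$, \cite{CCJJV}. It therefore satisfies the Baum--Connes conjecture with coefficients, \cite{HK}. Since $Q$ is a closed aspherical spin $3$-manifold, it follows from Kasparov's duality, \cite{Kas}, that
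$$
K_*(A\rtimes\Gamma)\simeq K_{*+1}\bigl((A\otimes C_0(\widetilde Q))\rtimes\Gamma\bigr)
$$
for every separable $\Gamma$-algebra $A$. By the stabilization trick of \cite{PR} the same holds for twisted actions. We may therefore replace $Z$ by $Z\times\widetilde Q$, where the action is free and proper. The algebra then has continuous trace, and its spectrum is the total space of the bundle $\pi:E=Z\times_\Gamma\widetilde Q\to Q$. Its Dixmier--Douady class is the image of the twist under the connecting homomorphism of the exponential sequence of sheaves on $E$. By naturality and Lemma \ref{cocycle} this is $\pm\pi^*h$.

When $Z$ is a line, the bundle is oriented and hence trivial. When $Z=B$, a Mayer--Vietoris argument over $Q$ shows that $\pi$ induces an isomorphism in twisted K-theory. In both cases we are left with the K-theory of $Q$ twisted by $\pm h$. In its Atiyah--Hirzebruch spectral sequence, \cite{Ro}, the only non-zero terms are $H^0(Q,\Z)$ and $H^3(Q,\Z)$, and $d_3(1)=\pm h$. So this K-theory vanishes.

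When $Z$ is a circle, the action lifts to $\R$ because $H^2(\Gamma,\Z)=0$. Then $Z\rtimes_\omega\Gamma$ is equivalent to $(\R\rtimes_\omega\Gamma)\rtimes\Z$, and the Pimsner--Voiculescu sequence applies.
\end{proof}

Let $S=\langle z,t\mid tzt^{-1}=z^2\rangle=\Z[\frac12]\rtimes\Z$. This group is solvable and left-orderable. Let $\Gamma\times S$ act on the universal cover of $\partial\D$, with $S$ acting trivially. A lift of $\theta_0$ has stabilizer $S$. Apply Denjoy's construction at this point, using an admissible action of $S$ on $]0,1[$. We obtain a new action of $\Gamma\times S$ on $\R$, and we set
$$
Y=\R\rtimes_\omega(\Gamma\times S),
$$
where the twist is pulled back from $\D\rtimes_\omega\Gamma$. Then $Y$ is connected and admissible, and $\R\rtimes S$ is an open subgroupoid on which the twist is trivial.

\begin{cor}\label{Y}
$K_*(H\times Y)=0$ for every amenable groupoid $H$.
\end{cor}
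\begin{proof}
Since $C^*(Y)=C^*(\R\rtimes_\omega\Gamma)\rtimes S$, it follows from Lemma \ref{vanish}, the Pimsner--Voiculescu sequence and continuity of K-theory that $K_*(Y)=0$. Now use the K\"unneth theorem.
\end{proof}

\section{Prescribing the K-theory in dimension one}\label{secK}

\begin{lemma}\label{acyclic}
There is a countable amenable left-orderable group $\Delta\supseteq S$ such that $\R\subseteq\R\rtimes\Delta$ is a K-equivalence for every orientation preserving action of $\Delta$ on $\R$.
\end{lemma}
\begin{proof}
Set $\Delta_0=S$. Embed $\Delta_k$ in the unrestricted wreath product $(\prod_\Z\Delta_k)\rtimes\Z$ as the coordinate with index $0$. For $g\in\Delta_k$ let $g'$ be the sequence which is $g$ at all positive indices and trivial elsewhere. Let $\Delta_{k+1}$ be generated by the elements $g$ and $g'$ and by the shift $s$. Each $\Delta_k$ is countable, solvable and left-orderable. Hence $\Delta=\bigcup_k\Delta_k$ is amenable and left-orderable.

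The image of the homomorphism $g\mapsto g'$ commutes with $\Delta_k$, and $gg'=s^{-1}g's$. Thus $\Delta$ is binate, and binate groups are acyclic, \cite{Be}. By \cite{HK} there is a spectral sequence $H_p(\Delta,K_q(\R))\Rightarrow K_{p+q}(\R\rtimes\Delta)$. The coefficients are constant, so it is concentrated at $p=0$.
\end{proof}

The next lemma provides substitutes for a disc bounding a circle and for a solid torus bounding a torus.

\begin{lemma}\label{cap}
Let $k\in\{0,1\}$ and assume that $U=\R\rtimes(\Z\times\Z^k)$ is admissible. Then $U$ is an open part of a connected admissible groupoid $\Cp(U)$ such that the composition $\R\rtimes\Z^k\to U\to\Cp(U)$ is a K-equivalence.
\end{lemma}
\begin{proof}
Let $J_-$ be the given line, and let $\Delta\times\Z^k$ act admissibly on a line $J_+$. Identify $\Z$ with $\langle z\rangle\subseteq\Delta$ and form the cylinder $J\rtimes(\Z\times\Z^k)$. Glue it to $J_+\rtimes(\Delta\times\Z^k)$ along the inclusion of its upper half, and call the result $\Cp(U)$. Both inclusions
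$$
J_+\rtimes\Z^k\subseteq J_+\rtimes(\Delta\times\Z^k)\subseteq\Cp(U)
$$
are K-equivalences. For the first this follows from Lemma \ref{acyclic} and the Pimsner--Voiculescu sequence, and for the second from \eqref{MV}. The lemma follows because $J_\pm\rtimes\Z^k\subseteq J\rtimes\Z^k$ are K-equivalences.
\end{proof}

Since $\T$ is equivalent to $\R\rtimes\Z$, we have in particular a groupoid $\Cp(\T)$.

\begin{prop}\label{realize}
Let $\mathsf G_0$ and $\mathsf G_1$ be countable abelian groups and let $\mathsf g\in\mathsf G_0$. There is a connected admissible groupoid $R$ of dimension one, with $\T$ as an open part, such that
$$
\bigl(K_0(R),[1_\T],K_1(R)\bigr)\simeq(\mathsf G_0,\mathsf g,\mathsf G_1).
$$
\end{prop}
\begin{proof}
\emph{Generators.} In this proof $\R$ is the unit space of $Y$, and $\Z$ acts on it through $z$. Let $\mathcal E=\{e_i,\bar e_i:i\in\N\}$. For each $e\in\mathcal E$ take a cylinder $E_e$ with both halves equal to $\R\rtimes\Z$. Glue $\bigsqcup_eE_e$ to $Y$ along the inclusions of all the halves, and call the result $R_0$. Since $K_*(Y)=0$, restriction to the fixed points of the cylinders identifies $K_*(R_0)$ with $\bigoplus_eK_*(C^*(\Z))$. Thus
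$$
K_0(R_0)=\Z^{(\mathcal E)}=K_1(R_0),
$$
where $\Z^{(\mathcal E)}$ is the free abelian group on $\mathcal E$.

\emph{Relations.} A \emph{word} is a sequence $w=(f_1,m_1)\cdots(f_k,m_k)$ with $k\ge2$, $f_j\in\mathcal E$ and $m_j\in\{1,2\}$. Join $k$ copies of $\R$ cyclically by fixed points $p_1,\dots,p_k$ to get a circle $T_w$, and set $U_w=T_w\rtimes\Z$. The point $p_j$ and the two adjacent lines form a cylinder. We map it to $E_{f_j}$ by the functor
$$
(x,l)\mapsto(t^{m_j-1}x,\,m_jl),
$$
which is well defined because $tzt^{-1}=z^2$. On each of the two lines the resulting morphism to $Y$ is the inclusion conjugated by $t^{m_j-1}$, and it is therefore isomorphic to the inclusion. Hence the pieces patch together to a morphism $\varphi_w:U_w\to R_0$. Let $u$ be the canonical unitary in $C(T_w)\rtimes\Z$. By restricting to the fixed points we find that
$$
\varphi_{w*}[1]=a_w:=\sum_jf_j,\qquad\varphi_{w*}[u]=b_w:=\sum_jm_jf_j .
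$$

The extension \eqref{ext} defined by the fixed point $p_1$ splits. Therefore
$$
K_*(U_w)=I_w\oplus\Z[1]\oplus\Z[u],
$$
where $I_w$ is the K-theory of $(T_w\setminus\{p_1\})\rtimes\Z$. This is also the K-theory of any one of the $k$ copies of $\R\rtimes\Z$. On $I_w$ the map $\varphi_{w*}$ factors through $K_*(Y)$, so it vanishes there. Passing to the universal cover of $T_w$ we see that $U_w$ is equivalent to a groupoid $\R\rtimes(\Z\times\Z)$, where the first factor is the deck group and the second has fixed points. By Lemma \ref{cap}, $I_w$ is mapped isomorphically onto $K_*(\Cp(U_w))$.

Let $\mathcal W$ be a family of words such that $(a_w)_{w\in\mathcal W}$ and $(b_w)_{w\in\mathcal W}$ are both linearly independent. Glue $\bigsqcup_{w\in\mathcal W}\Cp(U_w)$ to $R_0$ along the morphisms $\varphi_w$ to get $R_1$. The first map in \eqref{MV} is then injective, and we find that
\begin{equation}\label{coker}
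K_0(R_1)=\Z^{(\mathcal E)}/\langle a_w:w\in\mathcal W\rangle,\qquad
K_1(R_1)=\Z^{(\mathcal E)}/\langle b_w:w\in\mathcal W\rangle .
\end{equation}

\emph{The choice of words.} Write $\mathsf G_0$ and $\mathsf G_1$ as the cokernels of injective endomorphisms $\alpha_0$ and $\alpha_1$ of the free abelian group on $\{e_i:i\in\N\}$. Put the words $(e_i,1)(\bar e_i,1)$ in $\mathcal W$. They impose the relations $\bar e_i=-e_i$ in both degrees. Modulo these relations a single letter can contribute $\pm(e_i,e_i)$ or $\pm(e_i,2e_i)$ to the pair $(a_w,b_w)$, so every pair of vectors is realized by a word. For each $i$ add to $\mathcal W$ a word which realizes $(\alpha_0e_i,\alpha_1e_i)$. The independence condition holds, and \eqref{coker} gives the groups $\mathsf G_0$ and $\mathsf G_1$.

\emph{The circle.} Choose a word $w$ such that $a_w$ represents $\mathsf g$. The restriction of $\varphi_w$ to the units of $U_w$ gives a morphism $\T\to R_1$ which takes $[1]$ to $\mathsf g$. Consider the cylinder in which $\Z$ acts by $x\mapsto x+1$ on both halves. Each half is equivalent to $\T$, and the two resulting isomorphisms in K-theory agree by naturality of the Pimsner--Voiculescu sequence. Glue the cylinder to $R_1$ along one half. The result is $R$, and the other half is the required open part.
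\end{proof}

\section{Minimality and pure infiniteness}\label{secmin}

In this section $G$ is admissible of dimension $n\ge1$ and $X=G^{(0)}$. A \emph{ball} is an open subset of $X$ homeomorphic to $\R^n$. For an open subgroupoid $G\subseteq G'$ we let $K_*(G',G)$ be the relative K-theory, defined by the mapping cone of the inclusion.

The first step is to adjoin one homeomorphism to $G$. The construction is a variant of the Deaconu--Renault groupoid, and c) below is a form of Pimsner's exact sequence, \cite{Pi}.

\begin{lemma}\label{HNN}
Let $D$ be a wandering ball with saturation $W$, and let $\sigma$ be a homeomorphism from $D$ onto a ball. There is an amenable groupoid $G[\sigma]$ with unit space $X$ such that
\begin{enumerate}
\item[a)] $G$ is an open subgroupoid of $G[\sigma]$, and $\sigma$ is implemented by an open bisection,
\item[b)] $G[\sigma]$ and $G$ have the same reduction to $X\setminus W$, and
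\item[c)] $K_*(G[\sigma],G)\simeq K_{*-1}(D)$.
\end{enumerate}
Let $(H,D_0,\sigma_0)$ be another such triple. A morphism $H\to G$ which maps $D_0$ homeomorphically into $D$ and carries $\sigma_0$ to a restriction of $\sigma$ extends to a morphism $H[\sigma_0]\to G[\sigma]$, compatibly with c).
\end{lemma}
\begin{proof}
For integers $a\le b$ we define groupoids $P_{a,b}$ on $X\times\{a,\dots,b\}$. Set $P_{a,a}=G\times\{a\}$. The set $D\times\{b\}$ is wandering in $P_{a,b}$, so it is an open part, and we obtain $P_{a,b+1}$ by gluing $P_{a,b}$ to $G\times\{b+1\}$ along $\sigma$. By induction on $b$, $P_{a,b}$ is a reduction of $P_{a-1,b}$. Hence $P=\bigcup P_{a,b}$ is an amenable groupoid on $X\times\Z$, and the shift acts on it. Let $G[\sigma]$ be the reduction of $P\rtimes\Z$ to the full set $X\times\{0\}$.

Property a) is clear. By induction, $(X\setminus W)\times\{a,\dots,b\}$ is disjoint from the saturation of $D\times\{b\}$ in $P_{a,b}$, and the reduction to it is a disjoint union of copies of $G|_{X\setminus W}$. This gives b).

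Outside the saturation of $X\times\{b+1\}$ the groupoid $P_{b,b+1}$ agrees with $G\sqcup G$. On that saturation the inclusion is equivalent to the morphism $D\sqcup G\to G$ given by $\sigma$ and the identity. By excision,
$$
K_*(P_{b,b+1},G\sqcup G)\simeq K_{*-1}(D).
$$
For the same reason this group maps isomorphically onto $K_*(P_{a,b+1},P_{a,b}\sqcup G)$. It follows by induction and continuity that $K_*(P,\bigsqcup_\Z G)$ is the direct sum of these groups over $b\in\Z$. The shift permutes the summands, so c) follows from the Pimsner--Voiculescu sequence for the mapping cone.

Each step uses $\sigma$ only through the morphism $D\to G$ which it defines, and each step is compatible with equivalences and with inclusions of open subgroupoids. This proves the last statement.
\end{proof}

For an arbitrary $\sigma$ the groupoid $G[\sigma]$ need not be topologically principal. We avoid this by making $\sigma$ expand a measure.

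\begin{lemma}\label{OU}
Let $V$ be a ball in which $W$ is not dense. There are homeomorphisms $\sigma:D\to V$, of either orientation, such that $G[\sigma]$ is admissible.
\end{lemma}
\begin{proof}
Let $\pi:W\to D$ be the local homeomorphism which takes a point to the unique point of $D$ in its orbit. Let $\nu$ be a non-atomic probability measure on $V$ with full support such that $\nu(V\cap\partial W)=0$. Choose $c$ such that $\nu(V\cap W)<c<1$. There is a non-atomic measure $\mu\ge\pi_*(\nu|_{V\cap W})$ on $D$ with full support and total mass $c$. By \cite{OU}, two non-atomic probability measures of full support on an open cube are related by an orientation preserving homeomorphism. So there is a $\sigma$, of either orientation, such that $\sigma_*\mu=c\nu$. The local homeomorphism $\phi=\sigma\circ\pi:W\to V$ then satisfies
$$
\nu\bigl(V\cap\phi^{-1}(E)\bigr)\le c\,\nu(E)
$$
for all Borel sets $E\subseteq V$. Let $W_k$ be the domain of $\phi^k$, with $W_0=X$. Then
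$$
\overline{W_{k+1}}\subseteq\partial W\cup\phi^{-1}\bigl(\overline{W_k}\bigr),
$$
and hence $\nu(V\cap\overline{W_k})\le c^k$. Thus $\bigcap_k\overline{W_k}$ has no interior points in $V$. By applying $\phi$ we see that it has none in $X$.

Let $O\subseteq X$ be open and non-empty, and let $k$ be the largest number with $O\subseteq\overline{W_k}$. The set $(O\cap W_k)\setminus\overline{W_{k+1}}$ is open and non-empty, and $\phi^k$ maps it onto an open subset of $X\setminus W$. This image contains a point which is wandering for $G$, and hence for $G[\sigma]$ by b) of Lemma \ref{HNN}. Since $\phi$ preserves the orbits of $G[\sigma]$, there is a wandering point in $O$.
\end{proof}

Adjoining $\sigma$ creates a new copy of $\Z$ in K-theory. We remove it by attaching a cap.

\begin{lemma}\label{step}
Assume that $G$ is connected, and let $V$ and $O$ be balls. Then $G$ is an open subgroupoid of a connected admissible groupoid $G'$ such that $G\subseteq G'$ is a K-equivalence and an open bisection of $G'$ maps $V$ into $O$.
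\end{lemma}
\begin{proof}
By a \emph{chart} we mean the germ at $0$ of an open embedding $\R^n\to X$. Let $v$ be the first basis vector of $\R^n$. Say that a chart $\alpha$ is \emph{joined} to a chart $\alpha'$ when for some $\ell>0$ there is a morphism from a neighborhood of the segment $[0,\ell v]$ to $G$ which is isomorphic to $\alpha$ near $0$ and to $\alpha'(\,\cdot-\ell v)$ near $\ell v$. This relation is transitive, and it is unaffected when a chart is moved by a bisection.

Since $G$ is connected there are balls $O=V_0,\dots,V_m=V$ such that the saturations of consecutive balls intersect. We may assume that any two equally oriented charts in the same $V_i$ are joined. For $n\ge2$ this is automatic. Indeed, by the annulus theorem (\cite{Ki}, \cite{Q}, and classical for $n\le3$), two such charts with different centers are the germs at $0$ and $v$ of one homeomorphism $\R^n\to V_i$. For $n=1$ we first glue a copy of $\Cp(\T)$ to $G$ for each $i$, along a homeomorphism from an arc of $\T$ onto $V_i$. This changes neither the K-theory nor the reduction to $X$, and the two charts can now be joined by going around $\T$. It follows that a given chart in $O$ is joined to all charts in $V$ which have a certain orientation.

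Choose two disjoint balls in a wandering subset of $O$. Their saturations are disjoint, so one of the balls, $D$, has a saturation which is not dense in $V$. Fix a chart $\alpha$ in $D$. By Lemma \ref{OU} we can choose $\sigma:D\to V$ such that $G[\sigma]$ is admissible and $\alpha$ is joined to $\sigma\circ\alpha$. For small $\epsilon$ we get a morphism to $G$ from the space
$$
H=\,]-\epsilon,\ell+\epsilon[\,\times\,]-\epsilon,\epsilon[^{\,n-1}.
$$
The last statement of Lemma \ref{HNN} applies to it, with $D_0=\,]-\epsilon,\epsilon[^{\,n}$ and with $\sigma_0$ the translation by $\ell v$. Hence there is a morphism $\lambda:H[\sigma_0]\to G[\sigma]$ which induces an isomorphism
\begin{equation}\label{rel}
K_*(H[\sigma_0],H)\simeq K_*(G[\sigma],G).
\end{equation}

Now $H[\sigma_0]$ is equivalent to $\T\times\R^{n-1}$. It is therefore an open part of $H'=\Cp(\T)\times\R^{n-1}$, and $H\to H'$ is a K-equivalence. Thus $K_*(H[\sigma_0])=K_*(H)\oplus I$, where $I$ is the kernel of the map to $K_*(H')$. By \eqref{rel}, $\lambda_*$ is injective on $I$ and $K_*(G[\sigma])=K_*(G)\oplus\lambda_*(I)$. Set $G'=H'\cup_\lambda G[\sigma]$. Then \eqref{MV} shows that
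$$
K_*(G')=K_*(G[\sigma])/\lambda_*(I)=K_*(G),
$$
and $\sigma^{-1}$ maps $V$ into $O$.
\end{proof}

\begin{prop}\label{minimal}
Assume that $G$ is connected. Then $G$ is an open subgroupoid of an amenable topologically principal groupoid $G_\infty$ such that $G\subseteq G_\infty$ is a K-equivalence and $C^*(G_\infty)$ is a UCT Kirchberg algebra.
\end{prop}
\begin{proof}
Apply Lemma \ref{step} repeatedly to get $G=G_0\subseteq G_1\subseteq\cdots$. At each stage choose a countable base of balls for the unit space, and arrange that every pair $(V,O)$ of these balls is treated at some stage. The union $G_\infty$ is amenable. It is effective because each $G_k$ is, and hence topologically principal, \cite{Re}. Every ball of the base is mapped into every non-empty open set by some bisection.

The rest follows the argument of \cite{An}. Let $X_\infty$ be the unit space and $\Phi$ the conditional expectation onto $C_0(X_\infty)$. Consider $a\ge0$ with $\|\Phi(a)\|=1$. Choose a compactly supported $a'$ with $\|a-a'\|<\frac14$, and a point $x$ with trivial isotropy such that $\Phi(a)(x)>\frac12$. There is a function $0\le k\le1$ in $C_c(X_\infty)$ with $k(x)=1$ and $ka'k=k\Phi(a')k$. Then $f=(k\Phi(a)k-\frac12)_+$ is non-zero and $f\precsim a$ in the sense of Cuntz.

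Any positive $g\in C_c(X_\infty)$ is a finite sum of positive functions supported in balls of the base. Move these balls to disjoint subsets of $\{f>0\}$. The twist is trivial over the bisections used, since they are contractible, so $g\precsim f$. As $C_c(X_\infty)$ contains an approximate unit, it follows that $b\precsim a$ for all $b\ge0$. Thus $C^*(G_\infty)$ is simple and purely infinite, cf. \cite{Ror}.
\end{proof}

\begin{cor}\label{cartan}
Let $G$ be connected and admissible, and let $M$ be a non-empty open subset of $G^{(0)}$. Let $A$ be a UCT Kirchberg algebra with $K_*(A)\simeq K_*(G)$. Assume either that $M$ is compact, $A$ is unital and $[1_A]$ corresponds to $[1_M]$, or that $M$ is non-compact and $A$ is non-unital. Then $A$ has a Cartan subalgebra with spectrum $M$.
\end{cor}
\begin{proof}
The algebra $C^*(G_\infty|_M)$ is a full hereditary subalgebra of $C^*(G_\infty)$, and it contains $C_0(M)$ as a Cartan subalgebra by \cite{Re}. It is unital exactly when $M$ is compact. Non-unital Kirchberg algebras are stable, so it is isomorphic to $A$ by the Kirchberg--Phillips theorem, \cite{Ph}, \cite{Ror}.
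\end{proof}

\section{The circle}\label{seccircle}

\begin{thm}\label{circle}
Every unital UCT Kirchberg algebra has a Cartan subalgebra with spectrum $\T$, and every non-unital one has a Cartan subalgebra with spectrum $\R$.
\end{thm}
\begin{proof}
Let $R$ be the groupoid which Proposition \ref{realize} gives for the invariant of the algebra, with $\mathsf g=0$ in the non-unital case. The groupoid which defines the morphism $\T\to R$ is equivalent to $R$ and has $\T$ as an open set of units. Apply Corollary \ref{cartan} to $\T$ or to an open arc in it.
\end{proof}

Call a groupoid \emph{oriented} when its twist is trivial, its unit space is an oriented $1$-manifold and its bisections preserve the orientation. The groupoids $\Gamma^+_\phi$ of \cite{ST} are oriented. The first part of the next theorem is an adaptation to homeomorphisms of an argument of Connes, \cite{Co}.

\begin{thm}\label{oriented}
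Let $A$ be a unital UCT Kirchberg algebra.
\begin{enumerate}
\item[a)] If $A\simeq C^*(G)$ for an oriented groupoid $G$, then $K_1(A)$ has an element of infinite order.
\item[b)] If $\Z$ is a direct summand of $K_1(A)$, then $A\simeq C^*(G)$ for a minimal, topologically principal, oriented groupoid $G$ with unit space $\T$.
\end{enumerate}
When $K_1(A)$ is finitely generated, a groupoid as in b) therefore exists if and only if $K_1(A)$ is infinite.
\end{thm}
\begin{proof}
a) An oriented groupoid $G$ is an oriented $1$-manifold on which the range map, the source map and the inversion preserve orientation. The functions of bounded variation in $C_c(G)$ form a dense $*$-subalgebra of $C^*(G)$. On it we consider the Stieltjes integral
$$
\tau(a,b)=\frac1{2\pi i}\int_Ga(g^{-1})\,db(g).
$$
Integration by parts and the product rule show that $\tau$ is a cyclic $1$-cocycle. For fixed $b$ it is continuous in $a$ for the $C^*$-norm, which dominates the supremum norm. So $\tau$ is a $1$-trace in the sense of \cite{Co}. As shown there, it defines a homomorphism $\tau_*:K_1(G)\to\mathbb C$ such that $\tau_*[v]=\tau(v^{-1}-1,v-1)$ for invertible matrices $v$ with $v-1$ over the subalgebra. This formula is compatible with inclusions of open subgroupoids, and hence with morphisms defined by oriented groupoids. If $\beta\in K_1(G)$ comes from a function of winding number one on an open interval of units, then $\tau_*(\beta)=1$.

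b) Write $K_1(A)=\Z\oplus\mathsf G_1$. Repeat the proof of Proposition \ref{realize} with $Y$ replaced by $Y'=\R\rtimes\Delta$, for an admissible action of $\Delta$. By Lemma \ref{acyclic}, $K_0(Y')=0$ and $K_1(Y')=\Z\beta$. All groupoids and morphisms in that proof are now oriented.

Since $\tau_*(\beta)=1$, the group $K_1(Y')$ injects into $K_1(R_0)$. Hence $K_0(R_0)=\Z^{(\mathcal E)}$ as before, and $K_1(R_0)/\Z\beta=\Z^{(\mathcal E)}$. We have $\tau_*[u]=0$ for each word $w$, because $u$ is locally constant on $U_w$. The vectors $b_w$, taken over all words, generate $\Z^{(\mathcal E)}$. It follows that $K_1(R_0)=\Z\beta\oplus\ker\tau_*$, that $\ker\tau_*=\Z^{(\mathcal E)}$, and that $\varphi_{w*}[u]=(0,b_w)$. Since $K_1(\Cp(U_w))=\Z\beta$, it also follows that $[u]$ is mapped to zero in $\Cp(U_w)$. The even part of $I_w$ is still annihilated by $\varphi_{w*}$, and the odd part is $\Z\beta$. Now \eqref{MV} gives $K_0(R_1)=\mathsf G_0$ and $K_1(R_1)=\Z\oplus\mathsf G_1$.

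The constructions in Section \ref{secmin} can be carried out within the class of oriented groupoids, because joined charts then have the same orientation. We conclude as in the proof of Theorem \ref{circle}.
\end{proof}

Theorem \ref{circle} does not extend to all classifiable algebras. Suppose that $C(\T)$ is a Cartan subalgebra of a simple separable $C^*$-algebra. Among three points of one orbit, two are related by an orientation preserving germ. An arc between them, slightly enlarged and with its ends identified by this germ, gives an open subgroupoid equivalent to a circle. Its algebra contains a non-zero projection, which is not the unit because it is supported over a proper arc. So the Jiang--Su algebra has no Cartan subalgebra with spectrum $\T$.

\section{Manifolds of higher dimension}

In higher dimensions the K-theory of the manifold itself must be removed first. We do this by letting $Y$ act along the gradient lines of a Morse function, and $\Gamma$ near its critical points.

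\subsection{The groupoid of a flow}

A \emph{flow} on an $n$-manifold $N$ consists of a closed set $C$, called the \emph{stop set}, a foliation of $N\setminus C$ by curves, and a continuous function $f:N\setminus C\to\R$. We require that $N\setminus C$ is covered by foliation charts $O\times\,]a,b[$, with $O$ open in $\R^{n-1}$, in which $f$ is the second coordinate. Then $f$ is injective on every leaf.

Let $\Hol(N)$ be the holonomy groupoid of the foliation on the transversal $\bigsqcup_{c\in\mathbb Q}f^{-1}(c)$. It is an \'etale equivalence relation in which each level set is wandering, so it is admissible. There is a morphism $N\setminus C\to\Hol(N)\times Y$ which locally takes a point $m$ to the pair formed by $f(m)$ and the point where the leaf of $m$ meets a nearby rational level. Let $X(N)$ be the result of gluing $N$ to $\Hol(N)\times Y$ along this morphism. Thus the arrows between two points $m,m'$ on the same leaf are the arrows of $Y$ between $f(m)$ and $f(m')$, and there are only units over $C$.

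The groupoid $X(N)$ is admissible, and it is connected when $N$ is. By Corollary \ref{Y}, restriction to $C$ gives an isomorphism
\begin{equation}\label{stop}
K_*(X(N))\simeq K_*(C).
\end{equation}
It is clear that $X(\T\times N)=\T\times X(N)$. An open subset $N'\subseteq N$ inherits a flow, and $X(N')$ is an open subgroupoid of $X(N)$. When every leaf meets $N'$ in a connected set, $X(N')$ is a reduction of $X(N)$ and hence an open part.

We say that a flow is \emph{negligible} when there is a morphism from $X(N)$ to a connected admissible groupoid with zero K-theory. Fix a smooth function $g$ on $[0,\infty[$ such that $g=0$ on $[0,2]$, $g'>0$ on $]2,\infty[$ and $g(r)=r^2$ for $r\ge3$.

\begin{lemma}\label{negligible}
The following flows are negligible.
\begin{enumerate}
\item[a)] $N=\{(x,y)\in\R^2\times\R^{n-2}:|x|<2+\eta,\ |y|<\eta\}$ and $C=B\times\{0\}$, with the gradient lines of
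$$
f(x,y)=c+\delta\bigl(\pm g(|x|)+q(y)\bigr),
$$
where $q(y)=\sum_i\pm y_i^2$, $c\in\R$ and $\delta,\eta>0$.
\item[b)] $N$ is the interior of a disc, a M\"obius band or a pair of pants, and $C$ is a smaller disc, the core circle or a smaller pair of pants, respectively. Here $N\setminus C$ is a union of collars $\T\times\,]0,1[$ with vertical leaves, and $f$ is the second coordinate, tending to $1$ at the boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
In case a) let $\Gamma$ act on $x$ as in Lemma \ref{plane}. For the disc identify $(N,C)$ with $(\R^2,B)$, foliated by rays. For the M\"obius band write $N$ as the quotient of $\R\times\,]-1,1[$ by $(\theta,s)\mapsto(\theta+1,-s)$, with $f=|s|$, and let $\Gamma$ act on $\theta$ by a lift of its action on $\partial B$. In all three cases $\Gamma$ preserves the flow, and $\rho$ gives an equivariant map $N\to\D$ which is constant on the leaves. Hence $\Gamma$ acts on $X(N)$, and there is a functor $X(N)\rtimes\Gamma\to\D\rtimes\Gamma$. Multiplying the twist by the pull-back of $\omega$ we get a connected groupoid $X(N)\rtimes_\omega\Gamma$ which contains $X(N)$ as an open subgroupoid.

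Its reduction to $C$ is $C\rtimes_\omega\Gamma$, and the rest is equivalent to $(\Hol(N)\rtimes_\omega\Gamma)\times Y$. The first factor is covered by the amenable open parts $f^{-1}(c)\rtimes_\omega\Gamma$. So the groupoid is amenable, and its K-theory vanishes by Lemma \ref{vanish} and Corollary \ref{Y}.

The wandering points of $\Gamma$ are dense in the interior of $C$, so for admissibility it suffices to show that they are dense in each level set. In case b) this follows from b) of Lemma \ref{plane}. In case a), consider the points $(x,y)$ such that either $x$ is a wandering point in the interior of $B$, or $|x|>2$ and the angle of $x$ is wandering in $\partial B$. They are wandering, and outside $C$ they form a dense union of leaves. Hence they are dense in each level set.

For the pair of pants we identify $N$ with $\Omega/F$, using d) of Lemma \ref{plane}. Then $X(N)$ is equivalent to $X(\Omega)\rtimes F$. Since $F$ is free, $\omega$ is a coboundary on $F$. Hence $X(\Omega)\rtimes F$ is isomorphic to an open subgroupoid of $X(\R^2)\rtimes_\omega\Gamma$.
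\end{proof}

\subsection{Flows from Morse functions}

\begin{lemma}\label{morse}
A connected smooth manifold $M$ of dimension $n\ge2$ has a flow whose stop set is a locally finite disjoint union of compact sets of two kinds, $C_p$ and $W_j$, such that the following hold.
\begin{enumerate}
\item[a)] Each $C_p$ is the stop set of a negligible open subset $N_p$, and the groupoids $X(N_p)$ are mutually disjoint open parts of $X(M)$.
\item[b)] There is at least one $W_j$. Each $W_j$ is the stop set of an open subset of the form $\T\times N_j$, where $N_j$ is a connected flow whose stop set is a closed $(n-2)$-disc.
\end{enumerate}
\end{lemma}
\begin{proof}
When $n=2$, cut $M$ into discs, M\"obius bands and pairs of pants along a non-empty locally finite family of disjoint two-sided circles $W_j$. Give the interiors $N_p$ of the pieces the flows from b) of Lemma \ref{negligible}. The two collars adjacent to $W_j$ provide the product structure.

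Assume that $n\ge3$. Choose a proper Morse function $f:M\to[0,\infty[$ with distinct critical values. A non-degenerate quadratic form in at least three variables is definite on some plane. Near each critical point $p$ there are therefore coordinates $(x,y)\in\R^2\times\R^{n-2}$ in which
$$
f=f(p)+\delta\bigl(\pm|x|^2+q(y)\bigr).
$$
We take these charts to be disjoint, and by rescaling we may assume that they contain as large a ball as we like. Let $\chi(y)$ be a compactly supported smooth cut-off function which is $1$ for $|y|\le1$ and satisfies $|\nabla\chi|\le\frac19$. Replace $|x|^2$ by
$$
|x|^2-\chi(y)\bigl(|x|^2-g(|x|)\bigr).
$$
Since $|r^2-g(r)|\le9$, the derivative of the new function in the direction of $y$ vanishes only for $y=0$. Its critical set in the chart is therefore $C_p=B\times\{0\}$. We use its gradient lines for a metric which is Euclidean on the boxes $\{|x|\le4,\ |y|\le1\}$.

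Let $N_p=\{|x|<2+\eta_p,\ |y|<\eta_p\}$. Along a gradient line inside the box, $|x|$ is monotone and $|y|^2$ is convex. Along a line from a small neighborhood of $C_p$ to the boundary of the box, $f$ changes by at least a fixed positive amount. When $\eta_p$ is small it follows that every gradient line meets $N_p$ in a connected set. We also take the $\eta_p$ so small that the intervals $\overline{f(N_p)}$ are disjoint.

In each gap between two consecutive intervals choose a compact interval $[c,c']$. If there is only one critical point, choose one such interval above $\overline{f(N_p)}$. The gradient lines identify $f^{-1}([c,c'])$ with $f^{-1}(c)\times[c,c']$. Since $n-1\ge2$, the space $\T\times\R^{n-2}$ embeds as an open subset of $\R^{n-1}$. We can therefore cover the compact level set $f^{-1}(c)$ by finitely many copies of the product of $\T$ with a closed $(n-2)$-disc, each lying in an open copy of $\T\times\R^{n-2}$. Place these sets at distinct levels in $]c,c'[$, call them $W_j$, and add them to the stop set. Then b) holds. Every gradient line which crosses a gap meets some $W_j$, so no leaf meets two of the sets $N_p$. Together with Lemma \ref{negligible} this gives a).
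\end{proof}

\begin{thm}\label{main}
Let $A$ be a Kirchberg algebra satisfying the UCT, and let $M$ be a connected smooth manifold without boundary and of positive dimension. Assume that $M$ is compact if and only if $A$ is unital. Then $A$ has a Cartan subalgebra with spectrum $M$.
\end{thm}
\begin{proof}
By Theorem \ref{circle} we may assume that $\dim M\ge2$. Give $M$ the flow from Lemma \ref{morse}. Choose morphisms $X(N_p)\to Z_p$ to connected admissible groupoids with zero K-theory, and let $H$ be the result of gluing $X(M)$ to $\bigsqcup_pZ_p$ along them.

The union $W$ of the sets $W_j$ is closed and invariant in $H$, and $H$ has only units over it. The reduction of $H$ to the complement is obtained by gluing $X(M\setminus W)$ to $\bigsqcup_pZ_p$. By \eqref{stop} the inclusion $\bigsqcup_pX(N_p)\subseteq X(M\setminus W)$ is a K-equivalence, so \eqref{MV} shows that this reduction has zero K-theory. Hence restriction to $W$ is an isomorphism $K_*(H)\simeq\bigoplus_jK_*(W_j)$. Using \eqref{stop} again we conclude that the morphism
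$$
\varphi:\bigsqcup_j\T\times X(N_j)\to H
$$
given by the inclusions is a K-equivalence.

By \eqref{stop}, $K_1(X(N_j))=0$ and $K_0(X(N_j))=\Z d_j$, where $d_j$ restricts to the class of the unit on the stop set. When $M$ is compact there are finitely many $W_j$, and
\begin{equation}\label{unit}
[1_M]=\varphi_*\Bigl(\sum_j[1_\T]\otimes d_j\Bigr),
\end{equation}
because the two sides have the same restriction to each $W_j$.

Use Proposition \ref{realize} to choose groupoids $R_j$ with $\T$ as an open part. For one value of $j$ we require that $K_*(R_j)\simeq K_*(A)$, with $[1_\T]$ corresponding to $[1_A]$ in the unital case. For all other values we require that $K_*(R_j)=0$. Set
$$
G=\Bigl(\bigsqcup_jR_j\times X(N_j)\Bigr)\cup_\varphi H .
$$
This groupoid is connected and admissible, and $M$ is an open subset of its unit space. Since $\varphi$ is a K-equivalence, it follows from \eqref{MV} and the K\"unneth theorem that
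$$
K_*(G)\simeq\bigoplus_jK_*\bigl(R_j\times X(N_j)\bigr)\simeq K_*(A).
$$
In the unital case \eqref{unit} shows that $[1_M]$ corresponds to $[1_A]$. Corollary \ref{cartan} completes the proof.
\end{proof}

\end{document}
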